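\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\HS}{\mathit{HS}}
\newcommand{\dt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ka}{\kappa}
\newcommand{\ld}{\lambda}
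\newcommand{\ind}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Energy-critical SNLW with rougher noise]
{Global well-posedness of the periodic energy-critical stochastic nonlinear wave equations with rougher noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing energy-critical stochastic nonlinear wave equation with additive forcing $\phi\xi$ on $\T^3$ and $\T^4$. On $\T^4$, we prove global well-posedness for every Fourier multiplier $\phi\in\HS(L^2,H^{-1})$. This is the optimal class, and it answers a question of Brun, Li, and Liu. The proof uses an interaction Morawetz estimate on null hyperplanes. On $\T^3$, we prove global well-posedness whenever $\phi$ is bounded from $L^2$ to $H^\alpha$ with $\alpha>\frac58$. For $\phi=\langle\nabla\rangle^{-\alpha}$, the known range was $\alpha>1$. Here the proof combines an entropy bound for approximate solutions with the Gaussian isoperimetric inequality.
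\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the defocusing energy-critical stochastic nonlinear wave equation (SNLW) on $\T^d=(\R/2\pi\Z)^d$:
\begin{equation}\label{SNLW}
\begin{cases}
\Box u+|u|^{\frac4{d-2}}u=\phi\xi\\
(u,\dt u)|_{t=0}=(u_0,u_1)\in\HH^1:=H^1\times L^2 .
\end{cases}
\end{equation}
Here $\Box=\dt^2-\Delta$, $\xi$ is a space-time white noise, $\phi$ is a bounded operator on $L^2(\T^d)$, and all functions are real-valued. We ask how rough the forcing may be if solutions are to exist for all time.

When $\phi=0$, the energy
\[
\En(\vec u)=\int\tfrac12(\dt u)^2+\tfrac12|\nabla u|^2+\tfrac{d-2}{2d}|u|^{\frac{2d}{d-2}}\,dx,\qquad \vec u=(u,\dt u),
\]
is conserved. Finite energy solutions are global, and their Strichartz norms are bounded in terms of the energy; see \cite{SS,BG,Nak,Tao}. For $\phi\ne0$, one introduces the stochastic convolution
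\[
\Psi(t)=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}\,\phi\xi(dt')
\]
and writes $u=\Psi+v$. Then $v$ solves
\begin{equation}\label{pert}
\Box v+|v+z|^{\frac4{d-2}}(v+z)=0
\end{equation}
with $z=\Psi$. By a solution of \eqref{pert} on a compact interval $I$, we mean one that is continuous in the energy space and belongs to $X(I):=L_I^{\frac{d+2}{d-2}}L_x^{\frac{2(d+2)}{d-2}}$. We call \eqref{SNLW} \emph{globally well-posed} if, almost surely, for every $(u_0,u_1)\in\HH^1$ and $T>0$ there is a unique such $v$ on $[0,T]$.

Brun, Li, and Liu \cite[Theorem 1.2]{BLL} proved global well-posedness for Fourier multipliers $\phi$ in the Hilbert--Schmidt class $\HS(L^2,H^s)$, where
\[
s>-\tfrac12\quad(d=3),\qquad s>-1\quad(d=4),\qquad s\ge-1\quad(d\ge5).
\]
These ranges correspond to those of Pocovnicu \cite{Poc} and Oh and Pocovnicu \cite{OP16,OP17} for random initial data. If $\phi\notin\HS(L^2,H^{-1})$, then $\Psi$ is almost surely not square integrable, and \eqref{pert} loses its meaning. Thus the problem is settled for $d\ge5$. We treat the two remaining dimensions, starting with the endpoint left open in \cite[Remark 1.4]{BLL}.

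\begin{theorem}\label{THM:4}
Let $d=4$, and let $\phi\in\HS(L^2(\T^4),H^{-1}(\T^4))$ be a Fourier multiplier. Then \eqref{SNLW} is globally well-posed.
\end{theorem}

At this regularity $\Psi$ can be unbounded. Burq and Tzvetkov \cite{BT} handled the corresponding endpoint for the cubic equation on $\T^3$ by an argument of Yudovich type. Such an argument needs polynomial control of a norm of $v$ above $L^4$, which the energy does not provide when $d=4$. We obtain this control from the following estimate on $[0,T]\times\R^4$:
\begin{equation}\label{L5}
\|v\|_{L^5_{t,x}}\les\En(\vec v(0))^{\frac12}+\|\Box v+v^3\|_{L^1_tL^2_x}.
\end{equation}
In particular, the scattering norm for the defocusing cubic wave equation on $\R^{1+4}$ is $O(\En^{1/2})$. To prove \eqref{L5}, we integrate the conservation laws along parallel null lines. The resulting identities resemble those of a Schr\"odinger equation on $\R^3$, and we apply to them the interaction Morawetz argument of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}. See Dodson and Looi \cite{DL} for a different, spatially localized interaction functional for the energy-critical wave equation.

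In three dimensions, we go below the threshold $s=-\frac12$.

\begin{theorem}\label{THM:3}
Let $d=3$ and $\phi=\phi_1+\phi_2$. Assume that $\phi_1:L^2(\T^3)\to H^\alpha(\T^3)$ is bounded for some $\alpha>\frac58$, and that $\phi_2$ is a Fourier multiplier in $\HS(L^2,H^s)$ for some $s>-\frac12$. Then \eqref{SNLW} is globally well-posed.
\end{theorem}

The case $\phi_1=0$ is the result of \cite{BLL}. The operator $\phi_1$ need not be a Fourier multiplier. The standard example $\phi=\langle\nabla\rangle^{-\alpha}$ belongs to $\HS(L^2,H^s)$ exactly when $s<\alpha-\frac32$. For this family, Theorem \ref{THM:3} replaces the condition $s>-\frac12$ by $s>-\frac78$.

The difficult term in the energy estimate is $\iint v^4\dt v\,\Psi$. Integration by parts in time, as in \cite{OP16,BLL}, handles it when $\Psi$ has more than half a derivative. We instead replace the part of $\Psi$ at frequency $M$ by a solution of a linear wave equation with a potential close to $5v^4$. Adapted linear evolutions of this kind were introduced in the local theory by Bringmann \cite{Bri} and by Deng, Nahmod, and Yue \cite{DNY}. In those works, the potential is independent of the high-frequency randomness. Here it is not, and we use a counting argument in place of independence.

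Roughly speaking, we show that approximate solutions of energy $E$ fall into $\exp(EM^{5/4+})$ classes, in each of which the nonlinearity at frequency $M$ can be linearized around one representative. Gaussian isoperimetry then gives good linear evolutions for all representatives at once. The price is a change of the forcing whose squared $L^2$-norm is $M^{-2\alpha}\cdot EM^{5/4+}$. For $\alpha>\frac58$, this is small compared with $E$.

\begin{remark}
The natural conjecture for $d=3$ is global well-posedness for every Fourier multiplier in $\HS(L^2,H^{-1})$. We do not prove it. The range $\frac12<\alpha\le\frac58$ for $\phi=\langle\nabla\rangle^{-\alpha}$ remains open, and we do not claim that $\frac58$ is sharp. Theorem \ref{THM:3} also does not cover all multipliers in $\HS(L^2,H^s)$ for any $s\le-\frac12$, since the proof uses the operator norm of $\phi_1$.
\end{remark}

\section{Preliminary results and lemmas}

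We fix a target time $T_0\in\pi\N$ and restrict $\xi$ to $[0,T_0]$. Implicit constants may depend on $T_0$ and $\phi$. We write $\pa=(\dt,\nabla)$ and $\|\cdot\|_p$ for space-time $L^p$-norms. The free evolution is $\Sg(t)(f,g)=\cos(t|\nabla|)f+|\nabla|^{-1}\sin(t|\nabla|)g$. In Theorem \ref{THM:3}, we may assume that
\[
\alpha=\tfrac58+10\ka,\qquad s=-\tfrac12+2\ka,\qquad 0<\ka\le\tfrac1{100}.
\]

\subsection{Frequency projections and the quintic nonlinearity}
We work on $\M=(\R/2T_0\Z)\times\T^3$. The letters $M,N,\Lambda$ denote dyadic integers. Let $S_N$ be the space-time multiplier with symbol $\psi(|(\tau,n)|/N)$, where $\psi$ is smooth, $\psi=1$ on $[0,1]$, and $\psi=0$ on $[2,\infty)$. Put $P_1=S_1$ and $P_N=S_N-S_{N/2}$. A superscript $t$ or $x$ indicates the analogous operator in that variable only. We recall that
\begin{equation}\label{comm}
\|(1-S_N)F\|_p\les N^{-1}\|\pa F\|_p,\qquad \|[P_N,F]G\|_1\les N^{-1}\|\pa F\|_1\|G\|_\infty .
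\end{equation}
The second bound holds for any smooth multiplier adapted to the scale $N$.

For $E\ge1$, we say that $a$ has \emph{size} $E$ if $\|\pa a\|_{L^\infty_tL^2_x}^2+\|a\|_{L^\infty_tL^6_x}^6\les E$. In that case $S_Na$ also has size $E$, and
\begin{equation}\label{half}
\|P_N(a^5)\|_1+\|P^x_N(a^5)\|_{L^\infty_tL^1_x}\les N^{-\frac12}E .
\end{equation}
Indeed, if $b$ is the truncation of $a$ at $\pm N^{1/2}$, then $\|\pa(b^5)\|_{L^1_x}\les N^{1/2}E$ and $\|a^5-b^5\|_{L^1_x}\les N^{-1/2}E$.

\begin{lemma}\label{LEM:para}
Let $a,b,c$ have size $E$, and put $\Theta=\|S_{4N}(a-c)\|_\infty+\|S_{4N}(b-c)\|_\infty$. Then
\[
\big\|P_N(a^5-b^5)-5c^4P_N(a-b)\big\|_1\les E\bigg(\frac{\Theta}{N}+\sum_{N'\ge8N}\frac{\|P_{N'}(a-b)\|_\infty}{N'}\bigg).
\]
\end{lemma}

\begin{proof}
Write $\delta=a-b$ and $a^5-b^5=W\delta$, where $W=\sum_{j=0}^4a^jb^{4-j}$. Then $\|\pa W\|_1\les E$ and
\[
P_N(W\delta)=WP_N\delta+[P_N,W]S_{4N}\delta+\sum_{N'\ge8N}P_N\big((1-S_{N'/8})W\cdot P_{N'}\delta\big).
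\]
The last two terms are bounded by \eqref{comm}. Next, $|W-5c^4|\les(|a|+|b|+|c|)^3(|a-c|+|b-c|)$. Splitting $a-c$ and $b-c$ by $S_{4N}$, we obtain $|W-5c^4|\le W_1+W_2$ with $\|W_1\|_1\les E/N$ and $\|W_2\|_2\les E^{1/2}\Theta$. It remains to use $\|P_N\delta\|_\infty\les\Theta$ and $\|P_N\delta\|_2\les E^{1/2}/N$.
\end{proof}

\subsection{Known results on the perturbed wave equation}
Let $d\in\{3,4\}$. The Strichartz estimates \cite{KT} bound the energy space norm of $\vec v$, and the norms of $v$ in $X(I)$ and $L_{t,x}^{2(d+1)/(d-2)}$, by the norm of the data plus $\|\Box v\|_{L^1_IL^2_x}$. They hold on $\R^d$, and on $\T^d$ for bounded intervals. We also need the following facts.

\begin{lemma}\label{LEM:loc}
Consider \eqref{pert} on $\R^d$ or $\T^d$, with $z\in X(I)$, $I=[t_0,t_1]$, and finite energy data at $t_0$.

\textup{(i)} There is a unique maximal solution, and finite speed of propagation holds. If the solution does not extend to $I$, then $\|v\|_{X([t_0,T^*))}=\infty$ at the maximal time $T^*\le t_1$.

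\textup{(ii)} For each $E$, there is $\eta(E)>0$ such that the solution exists on $I$ whenever $|I|\le1$, $\En(\vec v(t_0))\le E$, and $\|z\|_{X(I)}\le\eta(E)$.
\end{lemma}

Part (i) is the contraction argument of \cite[Section 3]{BLL}. Part (ii) is the perturbation argument of \cite{Poc,OP16} and \cite[proof of Theorem 1.1]{BLL}. For the passage to $\T^d$, see \cite{OP17}.

\subsection{Regularity of stochastic convolutions}
Let $d=3$, and let $\phi$ be as in Theorem \ref{THM:3}. Put
\[
\xi_M=S^t_{4M}P^x_M\phi_1\xi,\qquad \tn{w}=\sup_{t,t'\in[0,T_0]}\|\Sg(t')\vec w(t)\|_{L^\infty_x}.
\]
Let $z_M$ solve $\Box z_M=\xi_M$ with zero data at $t=0$, and set $Z_M=P^x_M\Psi-z_M$.

\begin{lemma}\label{LEM:Psi}
Almost surely, there is $C_\omega<\infty$ such that for all $M$, on $[0,T_0]\times\T^3$,
\[
\tn{P^x_M\Psi}+M^{-1}\|\pa P^x_M\Psi\|_\infty\le C_\omega M^{-\ka},\qquad
\tn{Z_M}+M^{-1}\|\pa Z_M\|_\infty\le C_\omega M^{-\frac12-\ka}.
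\]
\end{lemma}

\begin{proof}
A point value of $\Sg(t')P_M^x\vec\Psi(t)$ or $M^{-1}\pa P_M^x\Psi(t)$ has the form $\langle\phi\xi,k\rangle$. For $M\ge2$, the spatial Fourier coefficients of $k(r,\cdot)$ are supported in $M/2\le|n|\le2M$. They are combinations of $\ind_{[0,t]}(r)e^{\pm ir|n|}$ with coefficients $O(M^{-1})$. Hence $\phi_1$ and $\phi_2$ contribute standard deviations $O(M^{1/2-\alpha})$ and $O(M^{-1/2-2\ka})$, respectively.

For $Z_M$, the kernel in the $\phi_1$-term becomes $(1-S^t_{4M})k$. Since
\[
\|(1-S^t_{4M})(\ind_{[0,t]}e^{\pm ir|n|})\|_{L^2_r}\les M^{-1/2},
\]
its contribution improves to $O(M^{-\alpha})$. All these Gaussian fields are H\"older continuous in mean square, with constants $M^{O(1)}$. Taking suprema therefore costs a factor $O(\sqrt{\log M})$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

Finally, we recall the Gaussian isoperimetric inequality \cite{Bor}. If $\mathcal K$ is a measurable set with $\mathbb P(\xi\in\mathcal K)\ge\frac12$, then for every $\rho>0$,
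\begin{equation}\label{Borell}
\mathbb P\big(\xi\notin\mathcal K+\{\eta:\|\eta\|_{2}\le\rho\}\big)\le e^{-\rho^2/2}.
\end{equation}

\section{Global well-posedness on $\T^4$}

\subsection{An interaction Morawetz estimate}

\begin{proposition}\label{PROP:Mor}
Let $\vec v\in C([0,T];\dot H^1\times L^2(\R^4))$ with $\Box v\in L^1_tL^2_x$. Put $F=\Box v+v^3$ and $H=\En(\vec v(0))^{1/2}+\|F\|_{L^1_tL^2_x}$. Then, with an absolute constant,
\[
\sup_{0\le t\le T}\En(\vec v(t))^{\frac12}+\|v\|_{L^5([0,T]\times\R^4)}\les H .
\]
\end{proposition}

\begin{proof}
Approximating the data and $\Box v$, and using the Strichartz estimates, we may assume that $v$ is smooth and compactly supported. The energy bound follows from $\frac d{dt}\En=\int F\dt v$.

For $\tau\in\R$, $t\in[0,T]$, and $y\in\R^3$, put $U(\tau,t,y)=v(t,t-\tau,y)$. From now on, $\nabla$ and $\Delta$ act on $y$, subscripts on $U$ denote derivatives, and repeated indices are summed. We have
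\begin{equation}\label{U}
U_{tt}+2U_{t\tau}-\Delta U+U^3=F.
\end{equation}
Let $e_0=\frac12U_t^2+\frac12|\nabla U|^2+\frac14U^4$. This is the energy flux density through the null hyperplane $\{t-x_1=\tau\}$, so the energy identity gives
\begin{equation}\label{flux}
\sup_\tau\int_0^T\!\!\int_{\R^3}e_0\,dy\,dt\les H^2 .
\end{equation}

Put $\mathcal Q=\frac12|\nabla U|^2-\frac12U_t^2-U_tU_\tau$. Multiplying \eqref{U} by $U_t$, $U_k$, and $U/2$, we find
\begin{gather*}
\pa_\tau(U_t^2)-\pa_k(U_tU_k)+\dt e_0=FU_t,\\
\pa_\tau(U_tU_k)+\dt\big((U_t+U_\tau)U_k\big)-\pa_l(U_kU_l)+\pa_k\big(\mathcal Q+\tfrac14U^4\big)=FU_k,\\
\mathcal Q=\tfrac14\Delta(U^2)-\tfrac12U^4+\tfrac12UF-\tfrac12\dt\big(U(U_t+2U_\tau)\big).
\end{gather*}
Let $\rho$, $j_k$, $p_{kl}$, $n$, $q$ be the integrals over $t\in[0,T]$ of $U_t^2$, $U_tU_k$, $U_kU_l$, $U^2$, $U^4$, respectively. Then
\begin{equation}\label{laws}
\pa_\tau\rho=\pa_kj_k+r_0,\qquad \pa_\tau j_k=\pa_lp_{kl}+\tfrac14\pa_k(q-\Delta n)+r_k+\pa_kr,
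\end{equation}
where
\begin{gather*}
r_0=\int_0^TFU_t\,dt-[e_0]_0^T,\qquad r_k=\int_0^TFU_k\,dt-\big[(U_t+U_\tau)U_k\big]_0^T,\\
r=-\frac12\int_0^TUF\,dt+\frac12\big[U(U_t+2U_\tau)\big]_0^T .
\end{gather*}
For fixed $t$, we have $d\tau\,dy=dx$. Thus the energy bound, the Cauchy--Schwarz inequality, and Hardy's inequality on $\R^3$ yield
\begin{equation}\label{err}
\int_\R\bigg(\sum_{k=0}^3\|r_k\|_{L^1_y}+\sup_{y'}\int\frac{|r(\tau,y)|}{|y-y'|}\,dy\bigg)d\tau\les H^2 .
\end{equation}

Let $a(y)=|y|$ and
\[
I(\tau)=-\iint\pa_ka(y-y')\,j_k(\tau,y)\,\rho(\tau,y')\,dy\,dy'.
\]
Recall that $\Delta a=2/|y|$ and $\Delta^2a=-8\pi\delta_0$. By \eqref{laws},
\begin{align*}
I'(\tau)&=\iint\pa_k\pa_la(y-y')\big(p_{kl}(y)\rho(y')-j_k(y)j_l(y')\big)\,dy\,dy'\\
&\quad+\frac12\iint\frac{q(y)\rho(y')}{|y-y'|}\,dy\,dy'+2\pi\int n\rho\,dy+\mathcal R(\tau),
\end{align*}
where $\int|\mathcal R|\,d\tau\les H^4$ by \eqref{flux} and \eqref{err}. After symmetrization, the first term is the integral of $\frac12\pa_k\pa_la(y-y')\,Y_kY_l$ in $(t,t',y,y')$, where
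\[
Y=U_t(t',y')\nabla U(t,y)-U_t(t,y)\nabla U(t',y').
\]
It is nonnegative because $a$ is convex. Since $I$ has compact support, we obtain $\iint n\rho\,dy\,d\tau\les H^4$. Now $\sup_tU^2\le U^2|_{t=0}+2\sqrt{n\rho}$, and $\int v(0)^4dx\les H^4$ by Sobolev's inequality. Therefore
\begin{equation}\label{null}
\iint\sup_{0\le t\le T}|U(\tau,t,y)|^4\,dy\,d\tau\les H^4 .
\end{equation}

Extend $v$ by zero to $\R^5$. By rotation, \eqref{null} holds for each of the five linearly independent null directions $(1,\mathbf e_1),\dots,(1,\mathbf e_4),(1,-\mathbf e_1)$. Let $f_i$ be the supremum of $|v|^4$ along the lines in the $i$th direction, viewed as a function of the four other coordinates. Then $|v|^5\le\prod_if_i^{1/4}$. The Loomis--Whitney inequality \cite{LW} gives
\[
\int_{\R^5}|v|^5\les\prod_{i=1}^5\|f_i\|_{L^1(\R^4)}^{1/4}\les H^5 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{THM:4}}
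Since $\phi$ is a multiplier in $\HS(L^2,H^{-1})$, the Gaussian variables $\Psi(t,x)$ have bounded variance for $t\le T_0$. Hence $e^{|\Psi|}\in L^1([0,T_0]\times\T^4)$ almost surely. We fix such a realization.

Extend $\Psi$ and the data periodically to $\R^4$, and cut them off outside a large ball. By Lemma \ref{LEM:loc}\,(i), it suffices to solve the resulting equation \eqref{pert} on $[0,T_0]\times\R^4$. Here $z\in X([0,T_0])$, and
\[
\|z\ind_{\{|z|>\ld\}}\|_{10}\les e^{-\ld/20}\qquad(\ld\ge1).
\]
Let $v$ be the maximal solution, and put $F=\Box v+v^3$, so that $|F|\les v^2|z|+|z|^3$. Set
\[
H(t)=3+\En(\vec v(0))^{1/2}+\|F\|_{L^1([0,t];L^2)}.
\]
We split $z$ at height $\ld$ and use Proposition \ref{PROP:Mor}. For $t_1<t_2$, this gives
\[
H(t_2)-H(t_1)\les(t_2-t_1)\ld H(t_2)+H(t_2)^2e^{-\ld/20}+1 .
\]
Take $\ld=40\log H(t_2)$. If $H$ were unbounded, there would be times $t_k\le T_0$ with $H(t_k)=2^k$, and then $t_{k+1}-t_k\gtrsim1/k$ for large $k$. This is impossible. Hence the energy stays bounded, and Lemma \ref{LEM:loc}\,(ii) extends $v$ to $[0,T_0]$. \qed

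\section{An entropy bound for approximate solutions}

For the rest of the paper, $d=3$. This section is deterministic. We fix $A\in\N$, and constants may depend on $A$ and $\ka$.

\begin{definition}\label{DEF}
Let $E\ge1$ and $0<T\le T_0$. A function $v$ with $\vec v\in C([0,T];\HH^1)$ and $\Box v\in L^1_tL^2_x$ is \emph{$E$-admissible} if the following hold on $[0,T]$.
\begin{itemize}
\item[(A1)] $\En(\vec v(t))\le E$ for all $t$.
\item[(A2)] $\Box v+v^5=f+g$, where $\|f\|_{L^1_tL^2_x}\le E^{1/2}$ and $\|g\|_*:=\|g\|_{L^\infty_tL^1_x}+\|\pa g\|_1\le E$.
\item[(A3)] For each $t_0<T$, there are $z$ with $\|z\|_\infty\le3A$ and a solution $\tilde v$ of \eqref{pert} on $[t_0,T]$, with data $\vec v(t_0)$, such that $\|\tilde v-v\|_\infty\le4A$.
\end{itemize}
\end{definition}

We continue such a function to $[T,T_0]$ by solving $\Box v+v^5=0$, and then extend it evenly in time to $\M$. Let $\F(E)$ be the set of all these extensions, for all $T$. Each $v\in\F(E)$ has size $E$ and belongs to $L^8(\M)$. The reflection adds to $f$ two Dirac masses in time, with $L^2_x$-norm $O(E^{1/2})$. The extension of $g$ has $BV$-norm $O(E)$. Thus, on $\M$,
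\begin{equation}\label{eqN}
\Box P_Nv+P_N(v^5)=f_N+g_N,\qquad\|f_N\|_{L^1_tL^2_x}\les E^{\frac12},\quad\|g_N\|_1\les E/N .
\end{equation}

\begin{proposition}\label{PROP:ent}
Let $M$ be sufficiently large and $1\le E\le M^{12}$. There is a finite set $\NN(E,M)\subset\F(E)$ with
\[
\log\#\NN(E,M)\les EM^{\frac54+2\ka}
\]
such that for each $v\in\F(E)$, some $\bar v\in\NN(E,M)$ satisfies
\begin{align}
\|P_N(v-\bar v)\|_\infty&\les1, && N\le8M^{1+\ka},\label{net1}\\
\|P_N(v^5-\bar v^5)-5\bar v^4P_N(v-\bar v)\|_1&\les EM^{-\frac78+2\ka}, && M/4\le N\le M^{1+\ka}.\label{net2}
\end{align}
\end{proposition}

In the proof we put $K=M^{5/4}$, so that $E\le K^{O(1)}$. A quantity is \emph{negligible} if it is $O_m(K^{-m})$ for every $m$. An \emph{$N$-cube} is a cell of the grid of side $\pi/N$ in $\M$.

\subsection{The effect of high frequencies}

\begin{lemma}\label{LEM:reg}
Let $v\in\F(E)$ and $1\le\ld\ll N^{1/2}$. There is a union $\B_0$ of $O(EN^4\ld^{-6})$ $N$-cubes such that
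\[
\int_{\M\setminus\B_0}(|v|-C\ld)_+^8\les(\ld^6N^{-3})^3NE .
\]
\end{lemma}

\begin{proof}
By symmetry, we work on $[0,T_0]$. We cut in two the cubes that meet $\{t=T\}$, and note that (A3) holds on $[T,T_0]$ with $z=0$. For a cell $q=[t_0,t_1]\times q'$, let $B$ be the ball of radius $20/N$ concentric with $q'$, and set
\[
e_q=\int_B\big(1+|\pa v|^2+v^6\big)(t_0,x)\,dx .
\]
Then $\sum_qe_q\les NE$. We put in $\B_0$ the cubes containing a cell with $e_q>\ld^6N^{-3}$.

Consider any other cell. The mean $m$ of $v(t_0)$ over $B$ satisfies $1+|m|\les N^{1/2}e_q^{1/6}\le\ld$. Take $z$ and $\tilde v$ from (A3). By finite speed of propagation, $\tilde v-m$ agrees on $q$ with the solution $y$ on $\R^3$ of
\[
\Box y+\big(y+\ind_B(m+z)\big)^5=0
\]
whose data are $(v(t_0)-m,\dt v(t_0))$, smoothly cut off to $B$. By Poincar\'e's inequality, these data have norm $O(e_q^{1/2})$ in $\dot H^1\times L^2$. Also, $\|\ind_B(m+z)\|_{X([t_0,t_1])}\les e_q^{1/6}$. Since $e_q\ll1$, the Strichartz estimates give $\|y\|_8\les e_q^{1/2}+e_q^{5/6}$. Hence
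\[
\int_q(|v|-C\ld)_+^8\les e_q^4\le(\ld^6N^{-3})^3e_q,
\]
and we sum over $q$.
\end{proof}

\begin{lemma}\label{LEM:high}
Let $K^{1/4}\le N\le K^{1-\ka}$ and $\Lambda\sim(NK)^{1/2}$. Then $\F(E)$ can be partitioned into $\exp(O(EK\log^5K))$ classes such that, within each class, the functions $P_N(v^5-(S_\Lambda v)^5)$ differ by $O(ENK^{-3/2})$ in $L^1(\M)$.
\end{lemma}

\begin{proof}
Write $l=S_\Lambda v$ and $k=v-l$. Since $\Lambda/N\gtrsim K^{\ka/2}$, we have $P_N(kS_{\Lambda/4}(l^4))=0$. Thus $P_N(v^5-l^5)=P_Nh$, where
\[
h=5k\,(1-S_{\Lambda/4})(l^4)+O(|l|^3k^2+|k|^5),\qquad\|h\|_1\les E .
\]
The fundamental theorem of calculus gives $|(1-S_{\Lambda/4})(l^4)|\les\Lambda^{-1}\vartheta_\Lambda*(|l|^3|\pa l|)$. Here $\vartheta_\Lambda=\Lambda^4\vartheta(\Lambda\,\cdot)$, and $\vartheta\ge0$ is even, integrable, and rapidly decaying. Put $k^*=\vartheta_\Lambda*|k|$ and $Y=|l|+|k|+k^*$.

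Apply Lemma \ref{LEM:reg} with $\ld^6=N^4/K$. Let $\B_1$ and $\B_2$ be obtained from $\B_0$ by adding one and two layers of neighboring cubes. They consist of $O(EK)$ cubes. All the kernels at scale $\Lambda^{-1}$ are negligible at distance $1/N$. Therefore, outside $\B_1$,
\[
Y\le C\ld+Y',\qquad\|Y'\|_8^8\les(N/K)^3NE .
\]
For the same reason, up to a negligible error,
\[
\|h\|_{L^1(\M\setminus\B_2)}\les\int_{\M\setminus\B_1}Y^3\,(|k|+k^*)\,(|k|+\Lambda^{-1}|\pa l|).
\]
Both factors in parentheses have $L^2$-norm $O(E^{1/2}/\Lambda)$, and the first is at most $Y$. We separate the regions $Y\le2C\ld$ and $Y>2C\ld$, and obtain
\[
\|h\|_{L^1(\M\setminus\B_2)}\les\ld^3\Lambda^{-2}E+\|Y'\|_8^4\,\Lambda^{-1}E^{\frac12}\les ENK^{-\frac32}.
\]

It remains to describe $P_N(h\ind_{\B_2})$. For each cube $q\subset\B_2$, expand the kernel of $P_N$ in the integration variable about the center of $q$, to order $J=\lceil\log K\rceil$. By Bernstein's inequality, the remainder is $O(N^4C^J/J!)$, which is negligible. Thus $P_N(h\ind_q)$ is determined, up to a negligible error, by $O(\log^4K)$ rescaled moments of $h\ind_q$, each of size $K^{O(1)}$. We classify $v$ by the set $\B_2$ and by these moments, rounded to multiples of $K^{-C}$ with $C$ large.
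\end{proof}

\subsection{A covering lemma for linear waves}
The next proof is a time-dependent version of a familiar greedy argument, used for instance in the convergence proof for the perceptron \cite{Nov}.

\begin{lemma}\label{LEM:cover}
Let $N\le K$, $1\le\theta\le K$, and $R\ge0$. Let $V=0$, or $V=5\bar v^4$ for a fixed $\bar v\in\F(E)$. Let $\mathcal A$ be a set of functions on $\M$ of size $E$, even in time, with spectrum in $\{|(\tau,n)|\le2N\}$. Assume that each $a\in\mathcal A$ satisfies
\[
\Box a+Va=F_1+F_2,\qquad\|F_1\|_1\le R,\quad\|F_2\|_{L^1_tL^2_x}\les E^{\frac12}
\]
for some $F_1,F_2$. Then $\mathcal A$ can be partitioned into
\[
\exp\big(O\big((EN+N^2R/\theta)\log K\big)\big)
\]
sets of $L^\infty$-diameter at most $\theta$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the space of trigonometric polynomials on $\T^3$ with frequencies $|n|\le2N$, and let $\Pi$ be the orthogonal projection onto it. On $\mathcal T\times\mathcal T$, we use the Hilbert norms
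\[
\|(p,q)\|_{(t)}^2=\int|\nabla p|^2+(1+V(t))p^2+q^2\,dx .
\]
Let $\mathcal D$ consist of the functionals $(p,q)\mapsto\pm p(x)$ and $(p,q)\mapsto\pm N^{-1}q(x)$, with $x$ in a grid of mesh $c/N$. For every $t$, their norms are at most $(C_0N)^{1/2}$. If $c$ is small, then
\[
[p,q]:=\|p\|_{L^\infty}+N^{-1}\|q\|_{L^\infty}\le4\max_{\ell\in\mathcal D}\ell(p,q).
\]

Given $a\in\mathcal A$, we construct an approximation $\vec b$ on $[0,T_0]$, starting from zero. We write $\vec r=\vec a-\vec b$. Between the times $t_j=jK^{-C_1}$, $j\ge0$, we solve
\[
\Box b+b+\Pi(Vb)=0.
\]
At time $t_j$, as long as some $\ell\in\mathcal D$ has $\ell(\vec r)>\theta/16$, we add $\theta(16C_0N)^{-1}\ell^*$ to $\vec b$. Here $\ell^*$ represents $\ell$ in the inner product at time $t_j$. Each such correction lowers $\|\vec r\|_{(t_j)}^2$ by at least $\theta^2/(256C_0N)$.

When the corrections at $t_j$ stop, we have $[\vec r\,]\le\theta/4$. The $C^2$-norm of $a$ and the operator norm of $\Pi V\Pi$ are $K^{O(1)}$. So, if $C_1$ is large, $[\vec r\,]\le\theta/2$ until time $t_{j+1}$. Between corrections,
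\[
\frac d{dt}\|\vec r\|_{(t)}^2=\int\dt V\,r^2\,dx+2\int(F_1+F_2+a)\,\dt r\,dx .
\]
Initially $\|\vec r\|_{(0)}^2\les E$, and we have $\|\dt V\|_1\les E$. We integrate in time and absorb the contribution of $F_2+a$. If $m$ is the total number of corrections, this gives
\[
\sup_t\|\vec r\|_{(t)}^2+m\theta^2/N\les E+E\theta^2+RN\theta .
\]
Thus $m\les EN+N^2R/\theta$. The function $b$ is determined by the list of corrections, and each entry $(t_j,\ell)$ has $K^{O(1)}$ possible values. Since $\|a-b\|_\infty\le\theta/2$, we may classify $a$ by this list.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:ent}}
Call $N$ \emph{intermediate} if $K^{1/4}\le N\le K^{1-\ka}$. We start from the common refinement of the partitions in Lemma \ref{LEM:high} over all intermediate $N$. For $1\le\beta\le\frac52$, we say that a further refinement has \emph{order} $\beta$ if, for $v,\bar v$ in the same class,
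\[
\|P_N(v-\bar v)\|_\infty\le\theta_\beta(N):=1+N^{\frac12}(N/K)^\beta\qquad\text{for all }N\le K .
\]

By \eqref{half} and \eqref{eqN}, Lemma \ref{LEM:cover} applies to the functions $P_Nv$ with $V=0$ and $R\sim EN^{-1/2}$. We use it with $\theta=\theta_1(N)$ for intermediate $N$, and with $\theta=\theta_{5/2}(N)$ for all other $N\le K$. In each case, $N^2R/\theta\les EK^{1+3\ka/2}$. This gives a partition of order $1$, and only the intermediate frequencies need further refinement.

Suppose that we have a partition of order $\beta$. Fix a class and an element $\bar v$ of it. For $v$ in this class and $N$ intermediate, apply Lemma \ref{LEM:para} to $(S_\Lambda v,S_\Lambda\bar v,\bar v)$, with $\Lambda$ as in Lemma \ref{LEM:high}. Together with Lemma \ref{LEM:high}, this yields
\begin{equation}\label{lin}
\begin{split}
\|P_N(v^5-\bar v^5)-5\bar v^4P_N(v-\bar v)\|_1
&\les E\log K\max_{N\le N'\le2\Lambda}\frac{\theta_\beta(N')}{N'}+ENK^{-\frac32}\\
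&\les E\log K\,\Big(N^{-1}+N^{-\frac12}(N/K)^{\frac\beta2+\frac14}\Big).
\end{split}
\end{equation}
By \eqref{eqN}, Lemma \ref{LEM:cover} now applies to the functions $P_N(v-\bar v)$, with $V=5\bar v^4$ and $R$ a constant multiple of the last expression. For $\beta'=\frac\beta2+\frac54$, we have
\[
N^2R/\theta_{\beta'}(N)\les EK\log K .
\]
We thus reach order $\beta'$ by splitting each class into $\exp(O(EK\log^3K))$ parts.

The iterates of $\beta\mapsto\beta'$ increase to $\frac52$. After $O_\ka(1)$ steps, we have $\beta\ge\frac52-\ka$. The logarithm of the number of classes is then $O(EK^{1+3\ka/2}\log^6K)=O(EM^{5/4+2\ka})$. Let $\NN(E,M)$ contain one element of each class. Since $K=M^{5/4}$, we have $\theta_\beta(N)\les1$ for $N\le8M^{1+\ka}$, which is \eqref{net1}. Finally, \eqref{net2} follows from \eqref{lin}. \qed

\section{Global well-posedness on $\T^3$}

\subsection{Adapted stochastic convolutions}
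We fix the deterministic sets $\NN(E,M)$ for dyadic $E$. Let $\varphi\ge0$ be a Schwartz function on $\R^4$ with integral one and spectrum in the unit ball, and put $\varphi_M=M^4\varphi(M\,\cdot)$. To $\bar v\in\NN(E,M)$, we associate the potential
\[
V=\varphi_M*\min\big(5(S_M\bar v)^4,M^2\big).
\]
It has space-time frequencies at most $M$, and $0\le V\le M^2$. Since $\bar v$ has size $E$, H\"older's inequality and \eqref{comm} give
\begin{equation}\label{V}
\|\pa V\|_1+M^{-1}\|V\|^2_{L^\infty_tL^2_x}+M\|V-5(S_M\bar v)^4\|_1+M\|V-5\bar v^4\|_1\les E .
\end{equation}
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For integers $0\le j\le MT_0$, put $\zeta_j(t)=\zeta(Mt)\zeta(j-Mt)$.

\begin{proposition}\label{PROP:w}
Almost surely, the following holds for all sufficiently large $M$, all dyadic $E\le M^{12}$, and all $\bar v\in\NN(E,M)$. There are smooth functions $w,G,y$ on $[0,T_0]\times\T^3$ such that
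\[
\Box w+Vw=\xi_M+G-y,\qquad\vec w(0)=0,
\]
the spatial frequencies of $w$ lie in $\{M/4\le|n|\le4M\}$, and
\begin{gather}
\tn{w}+M^{-1}\|\pa w\|_\infty\les M^{-\frac18-9\ka},\qquad\|y\|_2\les M^{-\ka}E^{\frac12},\label{w1}\\
M\|G\|_1+\|\pa G\|_1\les M^{-\frac18}E,\qquad\|G\|_{L^p_tL^2_x}\les M^{-\frac18}\|V\|_{L^p_tL^2_x(\M)}\quad(p=2,\infty),\label{w2}\\
\|\pa^kw\|_\infty+\|\pa^kG\|_\infty\les_kM^{k+C}\quad(k\ge0).\label{w3}
\end{gather}
Moreover, $J_j(\bar v)=0$ for every $j$, where
\[
J_j(v):=\iint\zeta_j\,\dt v\,\big((V-5v^4)w-G\big)\,dx\,dt .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: a norm-preserving linear evolution.}
Let $D=|\nabla|$, $Q=S^x_{4M}-S^x_{M/8}$, and $\chi=S^x_{2M}-S^x_{M/4}$. Then $Q\chi=\chi$ and $\chi P^x_M=P^x_M$. On the trigonometric polynomials with frequencies $M/8\le|n|\le8M$, define
\[
\Omega(t)=D+\Gamma(t),\qquad\Gamma(t)=\tfrac12D^{-\frac12}Q\,V(t)\,QD^{-\frac12}.
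\]
The operator $\Omega$ is self-adjoint on $L^2_x$, with $M\les\Omega\les M$. Its norm on $L^\infty_x$ is $O(M)$.

For a forcing $h$, put $h_M=S^t_{4M}P^x_M\phi_1h$, and solve
\begin{equation}\label{ab}
\dt a=\Omega b,\qquad\dt b=-\Omega a+\Omega^{-1}h_M,\qquad a(0)=b(0)=0 .
\end{equation}
The homogeneous system preserves the norm of $L^2_x\times L^2_x$. The function $w=\chi a$ satisfies $\Box w+Vw=h_M+G$, where
\[
G=\chi(\dt\Gamma)b-\chi\Gamma^2a+\big(V\chi-\chi(D\Gamma+\Gamma D)\big)a .
\]
Note that $\chi(D\Gamma+\Gamma D)=\frac12\chi D^{1/2}VD^{-1/2}Q+\frac12\chi D^{-1/2}VD^{1/2}Q$. Moving $V$ to the left turns this into $V\chi$. So \eqref{comm}, \eqref{V}, and Bernstein's inequality give
\begin{equation}\label{G}
\begin{split}
\|G\|_1&\les\big(M^{-1}\|\pa V\|_1+M^{-2}\|V\|_2^2\big)\|(a,b)\|_\infty\les M^{-1}E\,\|(a,b)\|_\infty,\\
\|G\|_{L^p_tL^2_x}&\les\|V\|_{L^p_tL^2_x(\M)}\|(a,b)\|_\infty .
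\end{split}
\end{equation}

Call $h$ \emph{good} if
\[
\|h_M\|_{L^\infty(\R\times\T^3)}\le M^5\qquad\text{and}\qquad\|(a,b)\|_\infty+\tn{w}\le M^{-\frac18-9\ka}.
\]
Both $V$ and $h_M$ have space-time frequencies $O(M)$. By differentiating \eqref{ab}, we see that the first condition alone gives $\|\pa^k(a,b)\|_\infty\les_kM^{k+C}$, and hence \eqref{w3}. For good $h$, the bound on $w$ in \eqref{w1} holds. So does \eqref{w2}: the bound on $\pa G$ follows by interpolating between \eqref{G} and \eqref{w3} with $k$ large.

\smallskip\noindent
\textbf{Step 2: choice of the forcing.}
The numbers $J_j(\bar v)$ are $O(M)$ bounded linear functionals of $h\in L^2([0,T_0]\times\T^3)$. Let $\Pi_0$ be the orthogonal projection onto the span of the vectors representing them.

We claim that $h=(1-\Pi_0)\xi$ is good with probability $1-o(1)$ as $M\to\infty$, uniformly in $E$ and $\bar v$. The first condition follows from $\|h_M\|_\infty\les M^2\|h_M\|_2$ and $\mathbb E\|h_M\|_2^2\les M^4$. For the second, consider a point value of $a$, $b$, or $\Sg(t')\vec w(t)$. By norm preservation in \eqref{ab}, it is a linear functional of the forcing with norm
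\[
\les M^{\frac32}\cdot M^{-1}\cdot M^{-\alpha}=M^{-\frac18-10\ka}.
\]
It is therefore Gaussian, with standard deviation at most of this size. The derivative bounds from Step 1 reduce the suprema to maxima over $M^{O(1)}$ points. The claim follows by a union bound.

Since $\mathbb E\|\Pi_0\xi\|_2^2\les M$, the set
\[
\mathcal K=\big\{h':\ (1-\Pi_0)h'\text{ is good and }\|\Pi_0h'\|_2\le CM^{1/2}\big\}
\]
has probability at least $\frac12$. Apply \eqref{Borell} with $\rho^2=C'EM^{5/4+2\ka}$. If $C'$ is large, then Proposition \ref{PROP:ent} shows that the exceptional probabilities are summable over $\bar v$, $E$, and $M$. Hence, almost surely, for all large $M$ and all $E,\bar v$, there is $h'\in\mathcal K$ with $\|\xi-h'\|_2\le\rho$.

We use the good forcing $h=(1-\Pi_0)h'$. It gives $J_j(\bar v)=0$ for all $j$. Finally, $y=\xi_M-h_M$ satisfies
\[
\|y\|_2\les M^{-\alpha}(\rho+M^{\frac12})\les M^{-9\ka}E^{\frac12}.\qedhere
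\]
\end{proof}

\subsection{The energy bound}
Fix a realization for which Lemma \ref{LEM:Psi} holds, and Proposition \ref{PROP:w} holds for every $A\in\N$. Then fix
\[
A\ge1+\sum_M\big(\tn{P^x_M\Psi}+\tn{Z_M}\big).
\]
Constants may now depend on this realization and on $(u_0,u_1)$, but not on the time $T$ below.

Let $u$ solve \eqref{SNLW} on $[0,T]$, where $T\le T_0$. An \emph{$E$-decomposition} is a splitting $u=v+w$ on $[0,T]$ in which $v$ is $E$-admissible and $\tn{w}\le A$. In this situation (A3) is automatic. Indeed, put
\begin{equation}\label{z}
z(t)=\Psi(t)+\Sg(t-t_0)\big(\vec w(t_0)-\vec\Psi(t_0)\big).
\end{equation}
Then $|z|\le3A$ on $[t_0,T_0]$, and $z-\Psi$ is a free wave of finite energy. So $\tilde v=u-z$ solves \eqref{pert} with data $\vec v(t_0)$, and $|\tilde v-v|=|w-z|\le4A$. In particular, the choice $w=\Psi$ gives an $E$-decomposition for some finite $E$, which depends on $T$.

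\begin{proposition}\label{PROP:half}
There is $E_0$, independent of $T$, with the following property. If $u$ has an $E$-decomposition with $E\ge E_0$ dyadic, then it has an $E/2$-decomposition.
\end{proposition}

\begin{proof}
Let $u=v+w$ be the given decomposition, and regard $v$ as an element of $\F(E)$. Let $M_*$ be the least dyadic integer with $M_*^{12}\ge E$.

\smallskip\noindent
\textbf{Step 1: the new decomposition.}
For each $M\ge M_*$, choose $\bar v_M\in\NN(E,M)$ satisfying \eqref{net1} and \eqref{net2}. Let $V_M,w_M,G_M,y_M$ be the associated functions from Proposition \ref{PROP:w}. Put $Y_M=P^x_M\Psi$ for $M<M_*$ and $Y_M=Z_M$ for $M\ge M_*$. Define
\[
w'=\sum_MY_M+\sum_{M\ge M_*}w_M,\qquad v'=u-w'=(u-\Psi)+\sum_{M\ge M_*}(z_M-w_M).
\]
If $E_0$ is large, then $\tn{w'}\le A$.

By \eqref{net1}, $\|V_M\|_2\les\|v\|_{L^8(\M)}^4+\log^4M$. Thus, by \eqref{w1} and \eqref{w2}, the functions $\Box(z_M-w_M)=V_Mw_M-G_M+y_M$ are summable in $L^1_tL^2_x$. It follows that $\Box v'\in L^1_tL^2_x$, that $\vec v\,'\in C([0,T];\HH^1)$ has data $(u_0,u_1)$, and that
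\[
E':=1+\sup_{0\le t\le T}\En(\vec v\,'(t))<\infty .
\]
The norm $\|v\|_8$ is used only for this qualitative statement. Put $\bar E=E+E'$. The equation for $v'$ is
\begin{equation}\label{v'}
\Box v'+v'^5=O(1+|v'|^3)+\sum_{M\ge M_*}y_M-\sum_M5v'^4Y_M+\sum_{M\ge M_*}R_M,
\end{equation}
where $R_M=(V_M-5v'^4)w_M-G_M$. All the series converge in $L^1_tL^2_x$.

We extend $v'$ to $\M$ by keeping $v'-v$ constant in time on $[T,T_0]$ and then reflecting. The extension has size $\bar E$, and $\|v'-v\|_\infty\le2A$.

\smallskip\noindent
\textbf{Step 2: the main term.}
We claim that, for $M\ge M_*$ and $t\le T$,
\begin{equation}\label{main}
\bigg|\int_0^t\!\!\int\dt v'\,R_M\bigg|\les M^{-\ka}\bar E .
\end{equation}
In this step, we drop the index $M$ from $\bar v_M$, $V_M$, and $G_M$.

Let $j=\lfloor Mt\rfloor$. The function $\sigma=\ind_{[0,t]}-\zeta_j$ has variation $O(1)$ and support of measure $O(1/M)$. By \eqref{V}, \eqref{w1}, and \eqref{w2},
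\[
\Big|\iint\sigma\,\dt v'\,(Vw_M-G)\Big|\les M^{-\frac12}\bar E,\qquad\Big|\iint\sigma\,\dt(v'^5)\,w_M\Big|\les M^{-\frac18}\bar E^{\frac56}.
\]
For the second bound, we integrated by parts in time. It therefore suffices to estimate $J_j(v')$.

Put $\delta=v'-\bar v$ and $\tilde w=\zeta_jw_M$. Since $J_j(\bar v)=0$, integration by parts gives
\begin{equation}\label{J}
J_j(v')=\int_\M(v'^5-\bar v^5-V\delta)\,\dt\tilde w-\int_\M\delta\,\dt V\,\tilde w-\int_\M\dt\delta\,\zeta_jG .
\end{equation}
Let $M'$ be the largest dyadic integer not exceeding $M^{1+\ka}$. By \eqref{w3}, we may apply $S_{M'}$ to the first factor in each integral, with a total error $O(M^{-1}\bar E)$. By \eqref{net1},
\begin{equation}\label{dl}
\|S_N\delta\|_\infty\les\log M\qquad(N\le8M').
\end{equation}
Hence the last two integrals in \eqref{J} contribute at most
\[
C\log M\,\big(\|\dt V\|_1\|w_M\|_\infty+M'\|G\|_1\big)\les M^{-\ka}E .
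\]

In the first integral, only the frequencies $M/4\le N\le M'$ occur. For these, we write
\begin{align*}
P_N(v'^5-\bar v^5-V\delta)&=\big(P_N(v^5-\bar v^5)-5\bar v^4P_N(v-\bar v)\big)\\
&\quad+\big(P_N(v'^5-v^5)-5\bar v^4P_N(v'-v)\big)\\
&\quad+(5\bar v^4-V)P_N\delta-[P_N,V]S_{8N}\delta .
\end{align*}
The first line has $L^1$-norm $O(EM^{-7/8+2\ka})$ by \eqref{net2}. The second has $L^1$-norm $O(\bar EM^{-1}\log M)$ by Lemma \ref{LEM:para}, applied to $(v',v,\bar v)$. The third obeys the same bound by \eqref{comm}, \eqref{V}, and \eqref{dl}. Since $\|\dt\tilde w\|_\infty\les M^{7/8-9\ka}$, summation in $N$ proves \eqref{main}.

\smallskip\noindent
\textbf{Step 3: verification of (A1).}
We integrate by parts in time and use Lemma \ref{LEM:Psi}, together with \eqref{half} when $M\ge M_*$. This gives
\[
\sum_M\bigg|\int_0^t\!\!\int\dt(v'^5)\,Y_M\bigg|\les M_*\bar E^{\frac56}+M_*^{-\ka}\bar E\les M_*^{-\ka}\bar E .
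\]
By \eqref{v'}, \eqref{w1}, and \eqref{main}, we conclude that
\[
\En(\vec v\,'(t))\les1+M_*^{-\ka}(E+E')+\int_0^t\En(\vec v\,'(t'))\,dt' .
\]
We apply Gronwall's inequality. As $E'$ is finite, its contribution can be absorbed when $E_0$ is large. Thus
\begin{equation}\label{E'}
E'\les M_*^{-\ka}E .
\end{equation}

\smallskip\noindent
\textbf{Step 4: verification of (A2).}
We distribute the terms of \eqref{v'} between $f$ and $g$. The first two terms go into $f$. The terms $5v'^4Y_M$ with $M<M_*$ go into $g$, and their total $\|\cdot\|_*$-norm is $O(E'+M_*E'^{2/3})$.

For $M\ge M_*$, we split $v'^4=\min(v'^4,M^2)+(v'^4-M^2)_+$. By Lemma \ref{LEM:Psi},
\[
\|\min(v'^4,M^2)Z_M\|_{L^1_tL^2_x}\les M^{-\ka}E'^{\frac12},\qquad\|(v'^4-M^2)_+Z_M\|_*\les M^{-\ka}E' .
\]
Finally, we write $R_M=f'_M+g'_M$, where
\begin{align*}
f'_M&=5\big((S_M\bar v_M)^4-(S_Mv')^4\big)w_M,\\
g'_M&=\big(V_M-5(S_M\bar v_M)^4\big)w_M+5\big((S_Mv')^4-v'^4\big)w_M-G_M .
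\end{align*}
By \eqref{dl} and \eqref{w1}, $\|f'_M\|_2\les M^{-\ka}E^{1/2}$. The two coefficients of $w_M$ in $g'_M$ have $L^1$-norm $O(E/M)$, and their derivatives have $L^1$-norm $O(E)$. With \eqref{w1} and \eqref{w2}, this gives
\[
\|g'_M\|_*\les\|g'_M\|_{W^{1,1}([0,T_0]\times\T^3)}\les M^{-\ka}E .
\]

Altogether, using \eqref{E'}, we have $\|f\|_{L^1_tL^2_x}^2+\|g\|_*+E'\les M_*^{-\ka}E$. If $E_0$ is large, the left side is at most $E/2$. Hence $u=v'+w'$ is an $E/2$-decomposition.
\end{proof}

\subsection{Proof of Theorem \ref{THM:3}}
By Lemma \ref{LEM:Psi}, $\Psi$ is bounded on $[0,T_0]\times\T^3$. So Lemma \ref{LEM:loc} gives a unique maximal solution $u$. Suppose that it does not extend to $[0,T_0]$, and let $T^*\le T_0$ be its maximal time.

We may take $E_0$ dyadic. For any $T<T^*$, we start from the decomposition with $w=\Psi$ and apply Proposition \ref{PROP:half} finitely many times. This produces an $E_0$-decomposition on $[0,T]$. Define $z$ by \eqref{z} with $t_0=T$. Then $|z|\le3A$, and $u-z$ solves \eqref{pert} on $[T,T^*)$ with initial energy at most $E_0$.

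If $T$ is close enough to $T^*$, then $\|z\|_{X([T,T^*])}\le\eta(E_0)$. Lemma \ref{LEM:loc}\,(ii) now gives $\|u\|_{X([T,T^*))}<\infty$, which contradicts Lemma \ref{LEM:loc}\,(i). The exceptional null set does not depend on the data, and $T_0\in\pi\N$ was arbitrary. This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BG} H.~Bahouri, P.~G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999), 131--175.

\bibitem{Bor} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

\bibitem{Bri} B.~Bringmann, \emph{Almost sure local well-posedness for a derivative nonlinear wave equation}, Int. Math. Res. Not. (2021), 8657--8697.

\bibitem{BLL} E.~Brun, G.~Li, R.~Liu, \emph{Global well-posedness of the energy-critical stochastic nonlinear wave equations}, arXiv:2309.14946.

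\bibitem{BT} N.~Burq, N.~Tzvetkov, \emph{Probabilistic well-posedness for the cubic wave equation}, J. Eur. Math. Soc. 16 (2014), 1--30.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{DNY} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, Ann. of Math. 200 (2024), 399--486.

\bibitem{DL} B.~Dodson, S.~Looi, \emph{Quantitative scattering for the energy-critical wave equation on asymptotically flat spacetimes}, arXiv:2509.12424.

\bibitem{KT} M.~Keel, T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{LW} L.~H.~Loomis, H.~Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

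\bibitem{Nak} K.~Nakanishi, \emph{Unique global existence and asymptotic behaviour of solutions for wave equations with non-coercive critical nonlinearity}, Comm. Partial Differential Equations 24 (1999), 185--221.

\bibitem{Nov} A.~B.~J.~Novikoff, \emph{On convergence proofs on perceptrons}, Proc. Sympos. Math. Theory of Automata 12 (1962), 615--622.

\bibitem{OP16} T.~Oh, O.~Pocovnicu, \emph{Probabilistic global well-posedness of the energy-critical defocusing quintic nonlinear wave equation on $\R^3$}, J. Math. Pures Appl. 105 (2016), 342--366.

\bibitem{OP17} T.~Oh, O.~Pocovnicu, \emph{A remark on almost sure global well-posedness of the energy-critical defocusing nonlinear wave equations in the periodic setting}, Tohoku Math. J. 69 (2017), 455--481.

\bibitem{Poc} O.~Pocovnicu, \emph{Almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on $\R^d$, $d=4$ and $5$}, J. Eur. Math. Soc. 19 (2017), 2521--2575.

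\bibitem{SS} J.~Shatah, M.~Struwe, \emph{Well-posedness in the energy space for semilinear wave equations with critical growth}, Internat. Math. Res. Notices (1994), 303--309.

\bibitem{Tao} T.~Tao, \emph{Spacetime bounds for the energy-critical nonlinear wave equation in three spatial dimensions}, Dyn. Partial Differ. Equ. 3 (2006), 93--110.

\end{thebibliography}

\end{document}
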